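\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\Z{{\mathbf Z}}
\def\N{{\mathbf N}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}

\title{Homoclinic groups and self-joinings of ergodic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a mixing automorphism that has minimal self-joinings of all orders and an ergodic homoclinic group. We prove that the weakly homoclinic group of a generic automorphism is ergodic, as is that of Katok's rank-one map and of almost every exchange of three intervals. Every homoclinic coupling is shown to be a limit of homoclinic automorphisms, so ergodicity of homoclinic groups passes to factors. Weak mixing turns out to be equivalent to the ergodicity of some $P$-homoclinic group. These results answer questions of V.\,V.~Ryzhikov.

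Bibliography: 19 titles. MSC2020: 37A05 (Primary); 37A25, 37A35 (Secondary).

Key words and phrases: homoclinic groups, minimal self-joinings, generic automorphisms, rank one, couplings, factors.
\end{abstract}

\section{Introduction}

Let $(X,\mu)$ be the unit interval with Lebesgue measure, and let $Aut(\mu)$ be its group of automorphisms with the weak topology. We identify an automorphism $T$ with the operator $f\mapsto f\circ T$ on $L_2(\mu)$.

{\bf Homoclinic groups.} Gordin \cite{G} associated with $T$ the group
$$H(T)=\{S\in Aut(\mu):\ T^{-t}ST^t\to I \text{ strongly as } |t|\to\infty\}.$$
Ryzhikov \cite{R16,R19} introduced two larger groups. In the weakly homoclinic group $WH(T)$, only the Ces\`aro means $\frac1N\sum_{t=1}^NT^{-t}ST^t$ have to tend to $I$. In the group $H_P(T)$, convergence is required only along an infinite set $P\subset\Z$. The one-sided homoclinic group is $H_{\N}(T)$. A group of automorphisms is ergodic if all its invariant sets have measure $0$ or $1$.

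{\bf Homoclinic groups and self-joinings.} Ergodicity of $H(T)$ forces $T$ to be mixing \cite{G}, and even mixing of all orders \cite{R14}. It does not force positive entropy, as King \cite{K} showed. It holds for all mixing Gaussian automorphisms and Poisson suspensions \cite{R14,R16}. A Poisson suspension may have no factors \cite{PR}, but the systems in both classes have uncountably many ergodic self-joinings. At the other extreme, $WH(T)$ is trivial for mixing automorphisms of rank one \cite{R19}, which have very few self-joinings. Ryzhikov asked whether minimal self-joinings always make $WH(T)$ trivial \cite[\S5, question 4]{R19}.

We use the strong definition of Rudolph \cite{Ru}. A measure on $X\times X$ is \emph{off-diagonal} if it is the law of $(x,T^ux)$ for some $u\in\Z$. The automorphism $T$ has \emph{minimal self-joinings of all orders} if, for all nonzero integers $a_0,\dots,a_r$, every ergodic joining of $T^{a_0},\dots,T^{a_r}$ has the following form. The coordinates split into mutually independent groups, and any two coordinates in one group have the same exponent and an off-diagonal joint law.

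\begin{theorem}\label{msj}
There is a mixing automorphism $T$ with minimal self-joinings of all orders whose homoclinic group $H(T)$ is ergodic. Such a $T$ can be obtained from any zero-entropy automorphism with ergodic homoclinic group by changing it on a set of arbitrarily small measure.
\end{theorem}

This $T$ has no proper nontrivial factors and commutes only with its powers. Nevertheless, by Theorem \ref{pure} below, the automorphisms homoclinic for $T$ are dense in $Aut(\mu)$.

{\bf Rank one and generic automorphisms.} A rank-one automorphism with ergodic $WH(T)$ must be rigid \cite{R19}. Question 5 of that paper raises the possibility that $WH(T)$ is never ergodic in rank one, which would separate rank one from the Gaussian and Poisson classes. Later Ryzhikov observed that $WH(T)$ is trivial for the generic mixing automorphism, and asked whether it is trivial for the generic element of $Aut(\mu)$ \cite[\S5]{R24}. Both questions have negative answers.

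\begin{theorem}\label{gen}
The group $WH(T)$ is ergodic for all $T$ in a dense $G_\delta$ subset of $Aut(\mu)$. It is also ergodic for Katok's rank-one maps, and for every ergodic $T$ whose ergodic self-joinings are dense among all its self-joinings. The last class contains almost every exchange of three intervals.
\end{theorem}

The paper contains:

(\S2) the passage from homoclinic couplings to homoclinic automorphisms, with applications to factors and to the groups $H_P(T)$;

(\S3) a sufficient condition for ergodicity of $WH(T)$, and the proof of Theorem \ref{gen};

(\S4) the proof of Theorem \ref{msj}.

Some remaining questions are collected in \S5.

{\bf Sources of the methods.} Homoclinic structures were related to Markov operators by Vershik \cite{V}. A pointwise relative of the triviality of $WH(T)$ is the tightness of Ornstein and Weiss \cite{OW}. Repeated averaging of off-diagonal measures was used by Chaika and Eskin \cite{CE} to produce new joinings. The random shifts of \S4 descend from the random spacers of Ornstein \cite{O} and Rudolph \cite{Ru}, and we perform them by rearranging orbit segments, as Fieldsteel and Friedman do in \cite{FF}. Weiss \cite{W} used zero entropy to obtain topological minimal self-joinings. Perturbing a vanishing part of the space, with estimates uniform in time, is a device from the work of Ryzhikov and Tikhonov on mixing; see \cite[\S6]{R14} and \cite{T}.

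\section{Homoclinic couplings, factors and $P$-homoclinic groups}

Let $\M$ be the set of measures on $X\times X$ both of whose marginals are at most $\mu$. Its elements of mass one are the \emph{couplings}. The law of $(x,Sx)$ is denoted by $\Delta_S$, and $\Delta=\Delta_I$. Convergence of measures means convergence on all measurable rectangles. The set $\M$ is compact, and its topology is given by the metric
$$d(\sigma,\sigma')=\sum_{n\ge1}2^{-n}|\sigma(A_n\times B_n)-\sigma'(A_n\times B_n)|,$$
where $(A_n,B_n)$ is a dense sequence of pairs of sets. We use the same formula for other finite measures.

Fix $T$ and a sequence $(\omega_i)$ of finitely supported probability measures on $\Z$. Put
$$\rho_i(x,y)=\sum_t\omega_i(t)\,|T^tx-T^ty|,\qquad D_i(\sigma)=\int\rho_i\,d\sigma .$$
Each $\rho_i$ is a pseudometric bounded by $1$. It is a uniform limit of linear combinations of indicators of rectangles, so $D_i$ is continuous on $\M$.

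We call $\sigma\in\M$ \emph{homoclinic} if $D_i(\sigma)\to0$. This says that all limit points of $\sum_t\omega_i(t)(T\times T)^t\sigma$ are carried by the diagonal. Equivalently,
\begin{equation}\label{zeta}
\sum_t\omega_i(t)\,\sigma\{\zeta(T^tx)\ne\zeta(T^ty)\}\to0
\end{equation}
for every measurable function $\zeta$ with finitely many values. Let $\Gamma(T)$ be the group of all $S$ for which $\Delta_S$ is homoclinic. If the $\omega_i$ are the point masses at the elements of $\Z$ or of $P$, then $\Gamma(T)$ is $H(T)$ or $H_P(T)$. If $\omega_i$ is uniform on $\{1,\dots,i\}$, then $\Gamma(T)=WH(T)$.

The class of homoclinic measures is preserved by $(T\times T)^{\pm1}$ and by interchanging the coordinates. It contains every element of $\M$ that is dominated by a multiple of a homoclinic measure, or is a countable sum of homoclinic measures. By the triangle inequality, it is also closed under composition of the corresponding positive operators on $L_2(\mu)$.

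Let $\F=\F(T)$ consist of the sets $A$ with $\sigma(A\times A^c)=0$ for every homoclinic $\sigma$. This is a $T$-invariant $\sigma$-algebra. The two marginals of a homoclinic measure agree on $\F$.

\begin{theorem}\label{pure}
Let $T$ be ergodic. Every homoclinic coupling is a limit of measures $\Delta_S$ with $S\in\Gamma(T)$. The algebra of $\Gamma(T)$-invariant sets is $\F$, and the closure of $\Gamma(T)$ in $Aut(\mu)$ consists of all automorphisms that fix every set of $\F$.
\end{theorem}

If $\F$ is the whole $\sigma$-algebra, then $\Delta$ is the only homoclinic coupling and there is nothing to prove. In Lemmas \ref{smooth} and \ref{step} we assume that $T$ is ergodic and that $\F$ is a proper subalgebra.

\begin{lemma}\label{transport}
If $0\le f,g\le1$ and $E(f|\F)=E(g|\F)$, then some homoclinic measure has marginals $f\mu$ and $g\mu$. In particular, every homoclinic measure can be completed to a homoclinic coupling.
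\end{lemma}

\begin{proof}
Suppose $f\neq0$, and put $A=\{f>0\}$. Let $\bar A$ be the essential union, over all homoclinic $\sigma$, of the sets where the density of $\sigma(A\times\cdot)$ is positive. Then $\bar A\supset A$, and $\bar A\in\F$ because homoclinic measures can be composed. Hence $\int_{\bar A}g=\int_{\bar A}f>0$. So for some $c\in(0,1)$, some homoclinic $\sigma$ charges $\{f>c\}\times\{g>c\}$. The restriction of $c\sigma$ to this rectangle is a nonzero homoclinic measure with marginals at most $f\mu$ and $g\mu$.

Subtracting the marginals of such a measure from $f\mu$ and $g\mu$ preserves the hypothesis. Do this repeatedly, each time taking at least half of the supremum of the available masses. The masses taken tend to zero, so by the first paragraph nothing is left in the limit. The sum of the chosen measures is as required.
\end{proof}

For a coupling $\pi$, let $\pi_x$ be the conditional law of $y$ given $x$, and $\pi^y$ that of $x$ given $y$. Let $\kappa(\pi)$ be the probability that two points drawn independently from $\pi^y$ coincide, when $y$ has law $\mu$.

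\begin{lemma}\label{smooth}
For every homoclinic coupling $\pi$ and all $\eps,\delta>0$ there is a homoclinic coupling $\pi'$ such that $d(\pi',\pi)<\eps$, $\kappa(\pi')<\delta$, and $D_i(\pi')\le D_i(\pi)+\eps$ for all $i$.
\end{lemma}

\begin{proof}
By Rokhlin's skew product theorem there is a partition $A_1,\dots,A_m$, $m\ge2$, with $\mu(A_j|\F)=1/m$. Use Lemma \ref{transport} to join each $A_j$ to $A_{j+1}$, cyclically. This gives a homoclinic coupling $Q$ with no mass on the diagonal. The couplings $(T\times T)^tQ$ have the same two properties. They come arbitrarily close to $\Delta$, since $D_i(Q)\to0$.

Let $\eta=\min(\eps/3,1/2)$ and choose $J$ with $(1-\eta)^J<\delta/2$. Put $\pi_0=\pi$. For $1\le j\le J$ choose a coupling $Q_j$ of the form $(T\times T)^tQ$, and obtain $\pi_j$ from $\pi_{j-1}$ as follows: with probability $\eta$, replace the first coordinate $x$ by a point drawn from $(Q_j)_x$. If $Q_j$ is close enough to $\Delta$, then
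\begin{itemize}
\item $d(\pi_j,\pi_{j-1})<\eps/J$;
\item $D_i(Q_j)\le2^{-j}$ for the finitely many $i$ with $\sum_{l<j}D_i(Q_l)>1$;
\item $\kappa(\pi_j)\le(1-\eta)\kappa(\pi_{j-1})+\eta\delta/2$.
\end{itemize}
To see the last inequality, draw two points from $\pi_{j-1}^y$ and apply the replacement rule to each independently. If they coincide, they are separated whenever exactly one of them is replaced, which has probability $2\eta(1-\eta)\ge\eta$. The probability that they are distinct and then merge tends to zero as $Q_j\to\Delta$.

The second condition gives $\sum_jD_i(Q_j)\le3$ for every $i$. Since $D_i(\pi_J)\le D_i(\pi)+\eta\sum_jD_i(Q_j)$, we can take $\pi'=\pi_J$.
\end{proof}

\begin{lemma}\label{step}
Let $\pi$ be a homoclinic coupling, $\beta$ a finite partition and $\eps>0$. There are a homoclinic coupling $\pi'$ and a measurable map $c:X\to\beta$ such that
$$d(\pi',\pi)<\eps,\qquad \pi'\{y\notin c(x)\}<\eps,\qquad D_i(\pi')\le D_i(\pi)+\eps\ \text{ for all } i.$$
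\end{lemma}

\begin{proof}
Put $\gamma=\eps/10$ and $C=|\beta|/\gamma$. By Lemma \ref{smooth}, at the cost of an error $\gamma$ in $d$ and in the $D_i$, we may assume $\kappa(\pi)<(\gamma/C)^2$.

Divide $X$ into $q$ equal intervals and attach independent uniform random variables to them. Using the variable of the interval containing $x$, choose $c(x)\in\beta$ so that $c(x)=B$ with probability $\pi_x(B)$. Let $p(x,y)$ be the $\pi_x$-measure of the atom of $\beta$ containing $y$. Put
$$\bar w={\bf1}_{\{p\ge1/C\}},\qquad w(x,y)={\bf1}_{c(x)}(y)\,\bar w(x,y)/p(x,y),$$
with $w=0$ where $\bar w=0$. Then $0\le w\le C$, the expectation of $w(x,y)$ is $\bar w(x,y)$, and $\pi\{\bar w=0\}\le\gamma$. The first marginal of $w\pi$ is at most $\mu$. Let $g$ and $\bar g\le1$ be the densities of the second marginals of $w\pi$ and $\bar w\pi$.

The values $w(x,y)$ and $w(x',y')$ are independent when $x$ and $x'$ lie in different intervals. Hence, as $q\to\infty$, we have $\int Fw\,d\pi\to\int F\bar w\,d\pi$ in probability for each bounded $F$, and
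$$\limsup E\|g-\bar g\|_2^2\le C^2\kappa(\pi)<\gamma^2 .$$
We can therefore fix $q$ and a realization for which $\|g-\bar g\|_1\le2\gamma$, $d(w\pi,\bar w\pi)<\gamma$, the mass of $w\pi$ exceeds $1-2\gamma$, and
$$D_i(w\pi)\le D_i(\pi)+\gamma\quad\text{for all } i.$$
The last requirement is a restriction only for the finitely many $i$ with $CD_i(\pi)>\gamma$.

The measure $\min(1,1/g(y))\,w\pi$ belongs to $\M$ and is homoclinic. It is carried by $\{y\in c(x)\}$ and has mass at least $1-4\gamma$. Complete it by Lemma \ref{transport} to a homoclinic coupling $\pi'$. The total error is at most $9\gamma$ in $d$ and $6\gamma$ in each $D_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pure}]
Start from a homoclinic coupling $\pi_0$. Obtain $\pi_n$ from $\pi_{n-1}$ by Lemma \ref{step}, using the $n$th dyadic partition and an error $\eps_n$. Interchange the roles of the coordinates when $n$ is even. The inequality $\pi\{y\notin c_n(x)\}<\eps_n$ is an open condition on $\pi$, and so is its transpose. We may thus let $\eps_n$ decrease so fast that $\pi_n$ converges to a coupling $\pi_\infty$ satisfying all these inequalities, with $\sum\eps_n$ as small as we wish.

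Under $\pi_\infty$ each coordinate is a measurable function of the other. Hence $\pi_\infty=\Delta_S$ for some $S\in Aut(\mu)$. For all $i$ and $n$,
$$D_i(\Delta_S)\le D_i(\pi_n)+\sum_{j>n}\eps_j ,$$
so $S\in\Gamma(T)$. This proves the first assertion. It follows that every homoclinic coupling, and hence every homoclinic measure, vanishes on $A\times A^c$ when $A$ is $\Gamma(T)$-invariant. So the invariant sets are exactly those of $\F$.

Finally, suppose $S$ fixes every set of $\F$. By Lemma \ref{transport}, a homoclinic coupling joins each atom $B$ of a given dyadic partition to $SB$. These couplings converge to $\Delta_S$, so $S$ lies in the closure of $\Gamma(T)$. The reverse inclusion is clear.
\end{proof}

{\bf Factors.} A homoclinic automorphism of an extension need not act on the factor, but a homoclinic coupling can always be projected. This gives the following answers to parts of questions 3 and 2 of \cite{R19}.

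\begin{corollary}\label{fac}
Let $\Gamma$ stand for $H$, $WH$ or $H_P$, and let $T$ be ergodic.

(a) If $T$ is a factor of $T'$, then every $\Gamma(T)$-invariant set lifts to a $\Gamma(T')$-invariant set. In particular, ergodicity of $\Gamma$ passes to factors.

(b) If $\Gamma(T)\ne\{I\}$, then the conditional measures over the algebra of $\Gamma(T)$-invariant sets are nonatomic. Thus a nontrivial $\Gamma(T)$ is never the full group of a periodic transformation.
\end{corollary}

\begin{proof}
(a) By \eqref{zeta}, the projection of $\Delta_S$, $S\in\Gamma(T')$, is homoclinic for $T$. Apply Theorem \ref{pure}.

(b) Otherwise, by ergodicity, almost every fibre consists of $m$ atoms for some fixed $m$. Every homoclinic coupling then has $\kappa\ge1/m$, contrary to Lemma \ref{smooth}.
\end{proof}

{\bf $P$-homoclinic groups.} It was asked whether a weakly mixing automorphism can have all its groups $H_P(T)$ trivial \cite[question 2]{R19}. It was also asked whether some $H_P(T)$ can be ergodic in rank one or under minimal self-joinings \cite{R16,R19}, and whether the generic $T$ has an aperiodic $P$-homoclinic element \cite{R21}. All these questions are settled by the next statement, since a dense subgroup of $Aut(\mu)$ of the form $H_P(T)$ is full and so contains aperiodic elements \cite[Theorem 2 and its corollary]{R19}.

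\begin{theorem}\label{P}
An automorphism $T$ is weakly mixing if and only if $H_P(T)$ is ergodic for some infinite $P$. One can take $P$ inside any sequence along which $T$ mixes.
\end{theorem}

\begin{proof}
If $f$ is an eigenfunction of $T$, then $\|f\circ S-f\|=\|f\circ T^t\circ S-f\circ T^t\|$ for all $t$. So $f$ is invariant under every homoclinic group, and ergodicity of any of them implies weak mixing.

Conversely, let $\xi_j$ be the dyadic partitions. Choose $n_j$ successively from a mixing sequence, so far out that $T^{-n_j}\xi_j$ differs on a set of measure at most $2^{-j}$ from a partition $\eta_j$ independent of $\xi_j\vee\eta_1\vee\dots\vee\eta_{j-1}$. Put $P=\{n_j\}$. Let $\pi_m$ be the relatively independent square of $\mu$ over $\bigvee_{j\ge m}\eta_j$.

Under $\pi_m$ the two points have the same $\eta_j$-atom for all $j\ge m$. So $\pi_m$ is homoclinic along $P$, by \eqref{zeta}. Since $\xi_m$ is independent of $\bigvee_{j\ge m}\eta_j$, we have $\pi_m\to\mu\times\mu$. Thus $\F$ is trivial, and Theorem \ref{pure} applies.
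\end{proof}

\section{Weakly homoclinic groups of generic automorphisms}

In this section $\omega_N$ is uniform on $\{1,\dots,N\}$, so that $\Gamma(T)=WH(T)$.

\begin{theorem}\label{half}
Let $T$ be ergodic, and let $\K$ be a family of ergodic self-joinings of $T$ that contains $\Delta_T$. Suppose that $\frac12(\Delta+\nu)$ lies in the closure of $\K$ for every $\nu\in\K$. Then $WH(T)$ is ergodic.
\end{theorem}

Put $e(\nu)=\int|x-y|\,d\nu$. Say that $\sigma\in\M$ has \emph{type} $e>0$ if it is a finite sum $\sum_l\sigma_l$ with $\sigma_l\le C\nu_l$, where $C$ is a constant, $\nu_l\in\K$ and $e(\nu_l)\le e$.

\begin{lemma}\label{halving}
Let $\sigma$ have type $e$. For every sufficiently large $L$, the measure $\sigma$ is a limit of measures $\sigma'$ of type $2e/3$ with $D_N(\sigma')\le3e$ for all $N\ge L$.
\end{lemma}

\begin{proof}
By the ergodic theorem, $\sum_l\int(\rho_L-e)_+\,d\nu_l<e/(4C)$ for large $L$. Fix such an $L$.

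Take $\nu_{l,j}\in\K$ converging to $\lambda_l=\frac12(\Delta+\nu_l)$ as $j\to\infty$. We have $\sigma_l\le2C\lambda_l$. Approximating the density $d\sigma_l/d\lambda_l$ in $L_1(\lambda_l)$ by step functions on rectangles, we find measures $\sigma_{l,j}\le2C\nu_{l,j}$ with $\sigma_{l,j}\to\sigma_l$. Put $\tau_j=\sum_l\sigma_{l,j}$.

The function $\rho_L$ vanishes on the diagonal, and the $\nu_{l,j}$ are invariant. Therefore, for large $j$ and all $s$,
$$\int\rho_L\circ(T\times T)^s\,d\tau_j\le e\,\tau_j(X\times X)+2C\sum_l\int(\rho_L-e)_+\,d\nu_{l,j}\le\tfrac32e .$$
For $N\ge L$, the interval $[1,N]$ is covered by at most $2N/L$ intervals of length $L$. Hence $D_N(\tau_j)\le3e$. Also $e(\nu_{l,j})\to e(\nu_l)/2$, so $e(\nu_{l,j})\le2e/3$ for large $j$.

It remains to correct the marginals. The marginal densities of $\tau_j$ are uniformly bounded and converge weakly in $L_2$ to those of $\sigma$. By Mazur's theorem, there are convex combinations of the $\tau_j$, with indices tending to infinity, whose marginal densities $f,g$ converge in norm. Multiply each such combination by $\min(1,1/f(x),1/g(y))$. The resulting measure lies in $\M$, and the mass lost is at most $\int(f-1)_++\int(g-1)_+\to0$.
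\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
Put $e_n=(2/3)^n$ and fix $\eps>0$. The measure $\sigma_0=\Delta_T$ has type $e_0$. Lemma \ref{halving} gives integers $L_1<L_2<\dots$ and measures $\sigma_n$ of type $e_n$ such that $d(\sigma_n,\sigma_{n-1})<\eps2^{-n}$ and
$$D_N(\sigma_n)\le3e_{n-1}\quad(N\ge L_n),\qquad D_N(\sigma_n)\le D_N(\sigma_{n-1})+2^{-n}\quad(N<L_n).$$
Their limit $\sigma$ satisfies $D_N(\sigma)\le3e_{n-1}+2^{-n}$ for $L_n\le N<L_{n+1}$. So $\sigma$ is homoclinic, and $d(\sigma,\Delta_T)\le\eps$.

Thus $\Delta_T$ is a limit of homoclinic measures, and every $A\in\F$ satisfies $\Delta_T(A\times A^c)=0$. Since $T$ is ergodic, $\F$ is trivial. Apply Theorem \ref{pure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Theorem \ref{half} applies, with $\K=\{\Delta_{T^k}:k\in\Z\}$, to every ergodic $T$ such that
\begin{equation}\label{wl}
\tfrac12(I+T^k)\ \text{ lies in the weak closure of the powers of $T$ for every } k\in\Z .
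\end{equation}

In Katok's rank-one construction (see \cite{Ka}), the $j$th tower, of height $h_j$, is cut into $2r_j$ columns, where $r_j\to\infty$. One spacer is placed over each of the last $r_j$ columns. Fix $k$. Outside a set of vanishing measure, $T^{k(h_j+1)}$ raises the points of the first $r_j$ columns by $k$ levels and returns the other points to their own levels. Hence $T^{k(h_j+1)}\to\frac12(T^k+I)$, and \eqref{wl} holds.

Condition \eqref{wl} defines a $G_\delta$ set that is invariant under conjugation. This set contains an aperiodic automorphism, so it is dense by Halmos's conjugacy lemma. Ergodicity is also a dense $G_\delta$ condition.

If the ergodic self-joinings are dense among all self-joinings, take them all as $\K$. Chaika and Eskin \cite{CE} proved this density for almost every exchange of three intervals.
\end{proof}

\section{Minimal self-joinings and an ergodic homoclinic group}

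In this section the $\omega_i$ run through the point masses on $\Z$, so that $\Gamma(T)=H(T)$.

The automorphism $T$ will be a limit of conjugates of a given one. At stage $n$ we shift orbit segments by random amounts, within a part of the space of measure about $1/n$. Since $\sum1/n=\infty$, this is enough to destroy all nontrivial joinings. Since $1/n\to0$, homoclinic pairs can survive. To keep them together, the shifts applied near time $0$ will be read from a remote part of the orbit, where the two points already agree.

{\bf Marked towers.} Let $U$ be a mixing automorphism and $n\ge1$. Take positive integers $M\le\ell\le L$ with $\ell$ dividing $L$, and put
$$N=4nL,\qquad h=4nN .$$
A \emph{marked tower} consists of finitely many sets $B_w$, $w\in\W$, and numbers $s(w,q)\in\{0,\dots,M-1\}$ for $0\le q<N/\ell$. The levels $U^iB_w$, $0\le i<h$, $w\in\W$, must be pairwise disjoint and have total measure at least $1/2$.

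The levels with a given $w$ form the \emph{column} $w$. Those with $i<N$ are \emph{active}, and those with $q\ell\le i<(q+1)\ell$ form the \emph{slot} $(w,q)$. Let $\psi$ be the automorphism that moves the points of the slot $(w,q)$ along their $U$-orbits, adding $s(w,q)$ modulo $\ell$ to the position in the slot. Outside the active levels, $\psi$ is the identity. Put $V=\psi U\psi^{-1}$. The displacement made by $\psi$ changes at most three times per slot, so
\begin{equation}\label{small}
\mu\{V\ne U\}\le\frac3\ell,\qquad\mu\{\psi\ne I\}\le\frac1{4n},\qquad\mu\{V^t\ne U^t\}\le\frac1{2n}\quad(t\in\Z).
\end{equation}

Let $C$ be the union of the levels with $nL\le i<N-nL$. Then $\psi C=C$ and
\begin{equation}\label{core}
\frac1{16n}\le\mu(C)\le\frac1{8n}.
\end{equation}
Let $W\subset X\times X$ be the set of pairs lying in the same column, at levels that differ by less than $\ell$.

The \emph{$k$-shift} of a marked tower has bases $U^{-k}B_w$ and the same numbers $s(w,q)$. Its automorphism is $U^{-k}\psi U^k$.

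\begin{lemma}\label{random}
Let $U$ be mixing with zero entropy, let $\xi$ be a finite partition, and let $n,\ell_0\ge1$. There are a marked tower with $\ell\ge\ell_0$ and a set $G$ with $\mu(G)>1-2^{-n}$ having the following properties. The sets $A,A',A_j$ below are unions of atoms of $\xi$, and the exponents $a,a_j$ are nonzero integers of modulus at most $n$.

(a) Each level $U^iB_w$ lies in one atom of $\xi$.

(b) For $y\in G$ and $|u|<\ell$,
$$\Big|\frac1L\sum_{t=0}^{L-1}{\bf1}_A(U^{at}y)\,{\bf1}_{A'}(U^{at+u}y)-\mu(A\cap U^{-u}A')\Big|<\frac1n .$$

(c) Let $\psi,V,C,W$ be those of an arbitrary $k$-shift of the tower. Let $r\le n$ and $y_0,\dots,y_r\in G$. Suppose that $y_0\in C$, and that $(y_0,y_j)\notin W$ for every $j\ge1$ with $a_j=a_0$. Then the points $x_j=\psi y_j$ satisfy
\begin{equation}\label{avg}
\Big|\frac1L\sum_{t=0}^{L-1}\big({\bf1}_{A_0}(V^{a_0t}x_0)-\mu(A_0)\big)\prod_{j=1}^r{\bf1}_{A_j}(V^{a_jt}x_j)\Big|\le\frac4n .
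\end{equation}
\end{lemma}

\begin{proof}
\emph{Parameters.} Put $f_A={\bf1}_A-\mu(A)$. By the mean ergodic theorem and Markov's inequality, we can fix $M$ so that, for every $L$, the inequalities
\begin{equation}\label{mean}
\frac1L\sum_{|\tau|\le nL}\Big|\frac1M\sum_{s=0}^{M-1}f_A(U^{\tau+s}y)\Big|\le\frac1n\quad\text{for all } A
\end{equation}
hold outside a set of measure $2^{-n}/3$. Fix $\ell\ge\max(\ell_0,2n^2M)$. Now let $L\to\infty$ through the multiples of $\ell$. Since the powers $U^a$ are ergodic, the inequalities in (b) hold on a set of measure tending to $1$.

Both (b) and \eqref{mean} depend only on the $\xi$-name of $y$ on $[-nL-\ell,nL+\ell]$. By zero entropy and the Shannon--McMillan theorem, there is a collection $\V$ of $e^{o(L)}$ such names, all satisfying (b) and \eqref{mean}, which covers a set $G$ of measure greater than $1-2^{-n}$.

Take a Rokhlin tower of height $h$ and measure greater than $0.9$ whose base is independent of $\bigvee_{i=0}^{h-1}U^{-i}\xi$. Divide it into columns according to $\xi$-names. By the Shannon--McMillan theorem again, $e^{o(L)}$ of the columns cover measure at least $1/2$. Keep only these. This gives (a), with $|\W|=e^{o(L)}$. Choose the numbers $s(w,q)$ independently and uniformly.

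\emph{Data of a point.} Consider any shift of the tower and a point $y\in G$. The segment $\{U^\tau y:|\tau|\le nL\}$ meets at most one passage of the orbit through the active levels, because $h-N>2nL$. If it meets one, record its column $w$ and the integer $p\in[-nL,N+nL)$ such that $U^\tau y$ is at level $p+\tau$ whenever $0\le p+\tau<N$. Otherwise record a blank symbol. Record also the name $v\in\V$ of $y$.

We have $V^\tau\psi y=\psi U^\tau y$. So the data of $y$ and the numbers $s(w,q)$ determine the $\xi$-atom of $V^\tau\psi y$ for $|\tau|\le nL$, by a rule that does not depend on $k$. There are $e^{o(L)}$ possible data.

Fix $r$, the exponents, the sets $A_j$, and data for $y_0,\dots,y_r$ that satisfy two conditions:
\begin{itemize}
\item $nL\le p_0<N-nL$;
\item there is no $j\ge1$ with $a_j=a_0$, $w_j=w_0$ and $|p_j-p_0|<\ell$.
\end{itemize}
The data of any tuple in (c) satisfy these conditions. Indeed, $w_j=w_0$ and $|p_j-p_0|<\ell$ would place $y_j$ at the active level $p_j$, and would give $(y_0,y_j)\in W$. The average in \eqref{avg} is now a function $Z$ of the random numbers $s(w,q)$.

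\emph{Expectation.} The level $p_0+a_0t$ is active for $0\le t<L$. Call $t$ exceptional in either of two cases. The first is that this level is among the last $M$ of its slot. This happens for at most $2MnL/\ell\le L/n$ values of $t$. The second is that $U^{a_0t}y_0$ and $U^{a_jt}y_j$ lie in the same slot for some $j\ge1$. This is impossible if $a_j=a_0$, and happens for at most $2\ell$ values of $t$ if $a_j\ne a_0$. For large $L$ there are thus at most $2L/n$ exceptional times.

At any other time, the first factor in \eqref{avg} equals $f_{A_0}(U^{a_0t+s}y_0)$, where $s$ is uniform on $\{0,\dots,M-1\}$ and independent of the remaining factors. By \eqref{mean}, $|EZ|\le3/n$.

\emph{Concentration.} The function $Z$ depends on at most $3n(n+1)L/\ell$ of the random numbers. Changing one of them affects at most $(n+1)\ell$ terms, and so changes $Z$ by at most $2(n+1)\ell/L$. McDiarmid's inequality \cite{M} bounds the probability of $|Z-EZ|>b$ by $2\exp(-2b^2/\sum c_i^2)$, where $c_i$ bounds the effect of the $i$th variable. Hence
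$${\rm Prob}\{|Z-EZ|>1/n\}\le2e^{-cL},$$
where $c>0$ depends only on $n$ and $\ell$. There are $e^{o(L)}$ choices of data, exponents and sets. For large $L$, some choice of the $s(w,q)$ therefore gives $|Z|\le4/n$ for all of them.
\end{proof}

{\bf The construction.} Let $T_0$ have zero entropy and ergodic homoclinic group, and let $0<\eps<1$. Such automorphisms exist. For example, the Poisson suspension over an infinite mixing rank-one transformation has ergodic homoclinic group \cite[\S4]{R14} and zero entropy \cite{JMRR}. The argument of \cite{R14} applies to both directions of time. By Gordin's theorem, $T_0$ is mixing.

Let $\xi_n$ be the dyadic partitions. At the start of stage $n\ge1$ we have a conjugate $U=T_{n-1}$ of $T_0$, and measures $\sigma^1,\dots,\sigma^{n-1}$ that are homoclinic for $U$. We make four choices.

\emph{1.} The algebra $\F(U)$ is trivial. By Lemma \ref{transport}, choose a coupling $\sigma^n$ that is homoclinic for $U$ and agrees with $\mu\times\mu$ on $\xi_n\times\xi_n$.

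\emph{2.} Choose a positive integer $t_n$ such that
\begin{equation}\label{far}
\int|U^tx-U^ty|\,d\sigma^m<\frac1n\qquad(m\le n,\ |t|\ge t_n).
\end{equation}
For $n>1$, require also that $t_n$ exceed both $t_{n-1}$ and $k_{n-1}+h_{n-1}$, where $k_{n-1}$ and $h_{n-1}$ are the shift and the height used at the previous stage.

\emph{3.} Apply Lemma \ref{random} to $U$, $\xi_n$ and $n$, with $\ell_0\ge3\cdot2^{n+1}t_n/\eps$. Denote the resulting set and parameters by $G_n,\ell_n,L_n,N_n,h_n$.

\emph{4.} Replace the tower by its $k_n$-shift, where $k_n$ is a large positive multiple of $n!$. Denote the shifted objects by $\psi_n,C_n,W_n$, and write $\psi_n^{-1}x=U^{g_n(x)}x$ with $|g_n|<\ell_n$. Then $g_n=g\circ U^{k_n}$, where $g$ has finitely many values and does not depend on $k_n$. By \eqref{zeta} and the mixing of $U$, we can take $k_n$ so large that
\begin{equation}\label{shift}
\sigma^m\{g_n(x)\ne g_n(y)\}<2^{-n}\quad(m\le n),\qquad\mu(C_n\cap C_m)\le2\mu(C_n)\mu(C_m)\quad(m<n).
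\end{equation}

Put $T_n=\psi_nU\psi_n^{-1}$, and replace each $\sigma^m$, $m\le n$, by its restriction to $\{g_n(x)=g_n(y)\}$. The new measures are homoclinic for $T_n$. Indeed, if $g_n(x)=g_n(y)=u$, then
$$T_n^tx=\psi_nU^{t+u}x,\qquad T_n^ty=\psi_nU^{t+u}y .$$
There are finitely many values of $u$, and \eqref{zeta} applies to $\zeta\circ\psi_n$. This completes stage $n$.

By \eqref{small}, $\mu\{T_n\ne T_{n-1}\}\le\eps2^{-n-1}/t_n$. Hence $T_n$ converges in the uniform metric to an automorphism $T$ with $\mu\{T\ne T_0\}<\eps$, and
\begin{equation}\label{near}
\mu\{x:\ T^tx\ne T_n^tx\text{ for some }|t|\le t_{n+1}\}\le2^{-n}.
\end{equation}
Together with \eqref{small}, this gives
\begin{equation}\label{prev}
\mu\{T^t\ne T_{n-1}^t\}\le\delta_n:=2^{-n}+\frac1{2n}\qquad(|t|\le t_{n+1}).
\end{equation}

{\bf The homoclinic group of $T$.} Let $\sigma^m_\infty$ be what remains of $\sigma^m$ after all the restrictions. If $n\ge m$ and $t_n\le|t|\le t_{n+1}$, then \eqref{far} and \eqref{prev} give
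$$\int|T^tx-T^ty|\,d\sigma^m_\infty\le\frac1n+2\delta_n .$$
So $\sigma^m_\infty$ is homoclinic for $T$. By \eqref{shift}, the mass removed from $\sigma^m$ is at most $2^{1-m}$. Hence $\sigma^m_\infty\to\mu\times\mu$, and $\F(T)$ is trivial.

Every $T$-invariant set belongs to $\F(T)$, by \eqref{zeta}, so $T$ is ergodic. Theorem \ref{pure} shows that $H(T)$ is ergodic. By Gordin's theorem, $T$ is mixing.

{\bf The self-joinings of $T$.} We first show that the pairs excluded in Lemma \ref{random}(c) are rare. Put $W_n'=(\psi_n\times\psi_n)W_n$.

\begin{lemma}\label{link}
Let $a\ne0$, and let $\lambda$ be an ergodic self-joining of $T^a$ that is not off-diagonal. Then
$$\lambda\big(W_n'\cap(C_n\times X)\big)=o(1/n).$$
\end{lemma}

\begin{proof}
We omit the index $n$ from $k,\ell,L,N,h$, and write $U=T_{n-1}$. We first prove that $\lambda(W_n)\to0$. Suppose instead that $\lambda(W_n)$ is bounded below along a subsequence.

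Fix $m$, and let $A,A'$ be atoms of $\xi_m$. For large $n$ the number $k$ is divisible by $a$. By the mean ergodic theorem and the invariance of $\lambda$, the averages
$$\frac1L\sum_{t=0}^{L-1}{\bf1}_A(T^{k+at}x)\,{\bf1}_{A'}(T^{k+at}x')$$
tend to $\lambda(A\times A')$ in $L_1(\lambda)$. By \eqref{prev}, the same is true with $U$ in place of $T$.

Let $(x,x')\in W_n$, with $x$ at level $i$ and $x'$ at level $i+u$. Suppose that $U^kx\in G_n$ and $nL+\ell\le i<h-nL-\ell$. These conditions exclude a set of $x$ whose measure tends to zero. The points $U^kx$ and $U^kx'$ lie in one column of the unshifted tower. By Lemma \ref{random}(a), the points $U^{k+at}x'$ and $U^{k+at+u}x$ lie in the same atom of $\xi_n$ for $0\le t<L$. By Lemma \ref{random}(b) and \eqref{prev}, the average for $U$ is then within $1/n+\delta_n$ of $\mu(A\cap T^{-u}A')$.

Along the subsequence we can choose a pair in $W_n$ for which these approximations hold for all atoms $A,A'$ of $\xi_m$ at once. As $m$ is arbitrary, $\lambda$ is a limit of off-diagonal measures. Since $T$ is mixing and $\lambda$ is not off-diagonal, $\lambda=\mu\times\mu$. But $(\mu\times\mu)(W_n)\le2\ell/h\to0$, a contradiction. Thus $\lambda(W_n)\to0$, and by \eqref{small} also $\lambda(W_n')\to0$.

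Now put $Y=W_n'\cap(C_n\times X)$. Consider the times $t=j|a|N$ with $0\le j<2n/|a|$. They are smaller than $h/2$. The sets
$$(T_n\times T_n)^tY=(\psi_n\times\psi_n)(U\times U)^t\big(W_n\cap(C_n\times X)\big)$$
are therefore pairwise disjoint subsets of $W_n'$. By \eqref{near} and the invariance of $\lambda$, each has measure at least $\lambda(Y)-2^{1-n}$. Hence
$$\lambda(Y)\le\frac{|a|}{2n}\lambda(W_n')+2^{1-n}=o(1/n).$$
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{msj}]
Let $\lambda$ be an ergodic joining of $T^{a_0},\dots,T^{a_r}$. Suppose that there is no $j\ge1$ with $a_j=a_0$ for which the law of $(x_0,x_j)$ is off-diagonal. We claim that $x_0$ is independent of $(x_1,\dots,x_r)$.

Let $E_n$ be the set of tuples satisfying the following conditions:
\begin{itemize}
\item $x_0\in C_n$, and $\psi_n^{-1}x_j\in G_n$ for all $j$;
\item $(x_0,x_j)\notin W_n'$ for every $j\ge1$ with $a_j=a_0$;
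\item $T^tx_j=T_n^tx_j$ for all $j$ and all $|t|\le t_{n+1}$.
\end{itemize}
The two-dimensional projections of $\lambda$ are ergodic. So Lemma \ref{link} and \eqref{near} give
$$\lambda(\{x_0\in C_n\}\setminus E_n)=o(1/n).$$

By \eqref{core}, the sum $b=\sum_{m\le n<2m}\mu(C_n)$ lies between $1/32$ and $1/8$. By \eqref{shift} and inclusion--exclusion, the union of these sets $C_n$ has measure at least $b-b^2>1/40$. Consequently
$$\lambda\Big(\bigcup_{m\le n<2m}E_n\Big)\ge\frac1{40}-o(1)\qquad(m\to\infty).$$
The tuples that belong to infinitely many $E_n$ thus form a set of positive measure.

Let $A_0,\dots,A_r$ be dyadic sets, and put
$$F=\big({\bf1}_{A_0}-\mu(A_0)\big)\otimes{\bf1}_{A_1}\otimes\dots\otimes{\bf1}_{A_r}.$$
For large $n$, Lemma \ref{random}(c) shows that on $E_n$ the ergodic average of $F$ of length $L_n$, under $T^{a_0}\times\dots\times T^{a_r}$, has modulus at most $4/n$. Since $L_n\to\infty$, Birkhoff's theorem gives $\int F\,d\lambda=0$. This proves the claim.

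For a general ergodic joining, put two coordinates in the same group if they have equal exponents and an off-diagonal joint law. Choose one representative from each group. By the claim, each representative is independent of the collection of all the others. The representatives are therefore mutually independent, and $T$ has minimal self-joinings of all orders.
\end{proof}

\section{Concluding remarks and questions}

1. The automorphism of Theorem \ref{msj} is not of rank one, by \cite[Theorem 8]{R19}. Can an automorphism with minimal self-joinings and an ergodic homoclinic group have singular spectrum?

2. The topological question 1 of \cite{R19} and the disjointness part of its question 3 are not settled here. Corollary \ref{fac} shows that a mixing rank-one automorphism is never a factor of an automorphism with ergodic weakly homoclinic group. Are the two always disjoint?

3. For rank-one automorphisms, rigidity is necessary for the ergodicity of $WH(T)$ \cite{R19}, and condition \eqref{wl} is sufficient. Is there a necessary and sufficient condition in terms of the weak closure of the powers?

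4. Theorem \ref{pure} describes the closure of a homoclinic group in terms of the factor $\F$. Which extensions $X\to X/\F$ occur in zero entropy?

\end{document}
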